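\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{\textbf{Definition}}[section]
\newtheorem{theo}[defi]{\textbf{Theorem}}
\newtheorem{lemma}[defi]{\textbf{Lemma}}
\newtheorem{prop}[defi]{\textbf{Proposition}}
\newtheorem{coro}[defi]{\textbf{Corollary}}

\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\CG}{\mathcal{CG}}
\newcommand{\Cyl}{\mathit{Cyl}}

\title{Finite tracks and one-ended subgroups of a Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}{\bf Abstract. } We give a short proof of a theorem of Dahmani and
Fujiwara, also obtained by Bowditch: every purely pseudo-Anosov copy of a finitely
presented one-ended group in a mapping class group has a presentation of bounded
size whose generators move some vertex of the curve graph a bounded distance. The
proof uses only hyperbolicity and acylindricity. We choose a few points near the
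center of each triangle of a presentation and propagate them through the other
triangles. A geometric series shows that the resulting tracks are finite.
\end{center}

Let $\Sigma$ be a compact connected orientable surface, with or without boundary.
We write $\MCG(\Sigma)$ for its group of orientation preserving homeomorphisms up
to isotopy, and $d$ for the distance in its curve graph $\CG(\Sigma)$, the
one-skeleton of the curve complex.

\begin{defi}[Purely pseudo-Anosov]
We call $H\leq\MCG(\Sigma)$ purely pseudo-Anosov when every $h\in H\setminus\{1\}$
is pseudo-Anosov.
\end{defi}

One-ended examples are now known, by work of Kent and Leininger \cite{KL}. The
purpose of this note is to give an elementary proof of the main theorem of
Dahmani and Fujiwara's paper \cite{DF}.

\begin{theo}[Dahmani--Fujiwara]\label{theo;main}
For every finitely presented one-ended group $G$ there is $N=N(G,\Sigma)$ with the
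following property. If $H\leq\MCG(\Sigma)$ is purely pseudo-Anosov and isomorphic
to $G$, then $H$ has a presentation with at most $N$ relators, all of length at
most $N$, whose generators $\gamma_i$ satisfy $d(\gamma_i v,v)\leq N$ for a common
vertex $v$ of $\CG(\Sigma)$.
\end{theo}

If $G$ has a presentation with $T\geq 2$ relators of length at most three, our
proof gives $N\leq C\,(T\log T)^2$, where $C$ depends only on $\Sigma$.

The theorem is motivated by a result of Bowditch \cite[Proposition 8.1]{B2}. It
says that the generators in such a presentation of $H$ can be simultaneously
conjugated into a ball of $\MCG(\Sigma)$, for a fixed word metric, whose radius
depends only on $\Sigma$, on $N$ and on the total length of the relators. A ball
has finitely many subsets, so one deduces, as in \cite{DF}:

\begin{coro}
The purely pseudo-Anosov copies in $\MCG(\Sigma)$ of a given finitely presented
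one-ended group fall into finitely many conjugacy classes.
\end{coro}

Dahmani and Fujiwara prove Theorem \ref{theo;main} by transporting Rips and Sela's
canonical cylinders \cite{RS} to the curve graph. This takes finiteness theorems
for tight geodesics, a class of piecewise tight paths, channels, rerouting lemmas,
and a pigeonhole argument to select a parameter. They conclude by analysing a
graph of groups, following Delzant \cite{De}. Bowditch's independent proof
\cite{B3} applies to acylindrical actions in general and goes through actions on
$\mathbb{R}$-trees. Barnard \cite{Ba} treats surface groups. More recently, Petyt,
Spriano and Zalloum \cite{PSZ} built globally stable cylinders in curve graphs,
from embeddings in products of quasi-trees.

We also use cylinders, but we reverse the usual order of the construction. Rather
than defining them geometrically and then proving that they agree near the
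vertices of triangles, we define them as the smallest sets that agree there and
contain a few prescribed points. What has to be proved is then that these sets are
small and stay near geodesics. This is Theorem \ref{theo;tracks}, the new step.
Our cylinders may have arbitrarily long gaps, but one-endedness will remove these.

The other ideas are borrowed. The counting that cuts a cylinder into slices is due
to Rips and Sela \cite{RS}. The observation that a one-ended group is carried by
the holes of the triangles is Delzant's \cite{De}; we implement it with Stallings
folds \cite{St}. Tracks originate with Dunwoody \cite{Du}, and tracks that may
cross, as ours do, were derived by Lazarovich \cite{La} from Mineyev's bicombing
of a locally finite hyperbolic graph. Lemma \ref{lem;chain} is the classical chain
inequality behind visual metrics \cite[Chapter 7]{GH}. We prove all that we need
of this material. The only substantial facts quoted in the proof are that
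$\CG(\Sigma)$ is hyperbolic \cite{MM} and that the action on it is acylindrical
\cite{B1}.

\section{Tracks and sliced cylinders}\label{sec;tracks}

Throughout, $X$ is a connected graph, not necessarily locally finite, and
$(x\cdot y)_v=\frac12(d(v,x)+d(v,y)-d(x,y))$ is its Gromov product. A finitely
presented torsion-free group $G$ acts on $X$, freely on the vertices. In
particular, \emph{no non-trivial element of $G$ preserves a non-empty finite set
of vertices}. We assume that there are integers $\delta,L,K\geq1$ as follows.
\begin{itemize}
\item[(H)] Two points lying on geodesics $[v,x]$ and $[v,y]$, at the same distance
$t\leq(x\cdot y)_v$ from $v$, are at most $\delta$ apart.
\item[(A)] If two vertices are at least $L$ apart, then at most $K$ elements of
$G$ move both of them by at most $4\delta$.
\end{itemize}
Recall that (H) implies
\begin{equation}\label{eq;four}
(x\cdot z)_v\geq\min\{(x\cdot y)_v,(y\cdot z)_v\}-\delta .
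\end{equation}

Take a finite presentation of $G$ with $T\geq 1$ relators, each of length at most
three, and identify the vertices of its Cayley complex with an orbit of vertices
of $X$. The vertex sets of the cells form a simply connected simplicial complex
$P$, on which $G$ acts freely with at most $T$ orbits of triangles. A
\emph{corner} is an ordered triple $(x,y,z)$ spanning a triangle of $P$. There are
at most $6T$ orbits of corners.

Set $M=L+2\delta$ and $q=2^{-1/(2\delta)}$, and let $R$ be the least positive
integer such that
\begin{equation}\label{eq;R}
12TK\,\frac{q^R}{1-q}\leq\frac{q^M}{2}.
\end{equation}

\begin{defi}[Tracks]
Let $v$ be a vertex of $X$. A $v$-move replaces an edge $\{x,y\}$ of $P$ by
$\{x,z\}$, where $(x,y,z)$ is a corner such that
\[ d(x,v)\leq (y\cdot z)_x-R. \]
The $v$-track of an edge is the set of all edges obtained from it by finitely many
(possibly no) $v$-moves.
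\end{defi}

Note that the point $v$ stays fixed while the edge moves.

\begin{theo}\label{theo;tracks}
Let $\{a,b\}$ be an edge of $P$, let $v$ be a vertex on a geodesic of $X$ from $a$
to $b$, and let $\tau$ be the $v$-track of $\{a,b\}$.
\begin{itemize}
\item[(i)] Every $\{x,y\}\in\tau$ satisfies $(x\cdot y)_v\leq2\delta$.
\item[(ii)] For every edge $\{x,y\}$ of $P$ and every integer $n$, at most $2K$
elements $g\in G$ satisfy $\{gx,gy\}\in\tau$ and $d(gx,v)=n$.
\end{itemize}
\end{theo}

\subsection{Proof of Theorem \ref{theo;tracks}}

Write $x\approx x'$ if $x=x'$ or $(x\cdot x')_v\geq M$. Call an edge of $P$
\emph{aligned} if its ends can be named $x,y$ so that $x\approx a$ and
$y\approx b$. We shall see that aligned edges are few, by acylindricity, and that
they are too few for a sequence of moves ever to leave them.

\begin{lemma}\label{lem;aligned}
Assertions (i) and (ii) hold with the set of aligned edges in place of $\tau$.
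\end{lemma}

{\it Proof. } Let $x\approx a$ and $y\approx b$. Apply (\ref{eq;four}) at most
twice along the sequence $a,x,y,b$, omitting repeated points. This gives
$0=(a\cdot b)_v\geq\min\{M,(x\cdot y)_v\}-2\delta$, and (i) follows because
$M>2\delta$.

For (ii), by the symmetry between $a$ and $b$, it suffices to bound by $K$ the
number of $g$ with $gx\approx a$, $gy\approx b$ and $d(gx,v)=n$. If $n<M$, then
$(gx\cdot a)_v<M$, so $gx=a$, which determines $g$.

If $n\geq M$, then every such $g$ satisfies $(gx\cdot a)_v\geq M$, even when
$gx=a$. By (i) it also satisfies
$(gy\cdot v)_{gx}=n-(gx\cdot gy)_v\geq n-2\delta$. Fix geodesics $[v,a]$ and
$[x,y]$. For $j\in\{2\delta,M\}$, let $a_j\in[v,a]$ be at distance $j$ from $v$,
and let $x_j\in[x,y]$ be at distance $n-j$ from $x$. By (H), both $a_j$ and $gx_j$
are within $\delta$ of the point at distance $j$ from $v$ on a geodesic $[v,gx]$.
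Thus $d(gx_j,a_j)\leq2\delta$. If $g_0$ is one such element, it follows that
$g_0^{-1}g$ moves both $x_{2\delta}$ and $x_M$ by at most $4\delta$. These two
vertices are $L$ apart, so (A) applies. $\square$

\begin{lemma}\label{lem;chain}
For vertices $u_0,\dots,u_k$ of $X$ with $k\geq1$, one has
$q^{(u_0\cdot u_k)_v}\leq2\sum_{i=1}^k q^{(u_{i-1}\cdot u_i)_v}$.
\end{lemma}

{\it Proof. } Let $S$ be the sum. Choose $j$ so that the terms before the $j$-th
add up to at most $S/2$, and so do the terms after it. By induction on $k$, each of
$q^{(u_0\cdot u_{j-1})_v}$, $q^{(u_{j-1}\cdot u_j)_v}$ and $q^{(u_j\cdot u_k)_v}$
is at most $S$ (omit the first if $j=1$, and the last if $j=k$). By
(\ref{eq;four}), $q^{(u_0\cdot u_k)_v}\leq q^{-2\delta}S=2S$. $\square$

\medskip

To prove Theorem \ref{theo;tracks}, it remains to show that every edge of $\tau$
is aligned. Suppose not, and take a shortest sequence of $v$-moves
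$\{a,b\}=e_0,e_1,\dots,e_k$ ending at an edge that is not aligned. Then
$e_0,\dots,e_{k-1}$ are distinct and aligned. Let $(x_i,y_i,z_i)$ be the corner
used to pass from $e_i=\{x_i,y_i\}$ to $e_{i+1}=\{x_i,z_i\}$.

Fix a corner $(x,y,z)$ and an integer $n$. By Lemma \ref{lem;aligned}, there are
at most $2K$ indices $i$ such that $(x_i,y_i,z_i)$ is a translate of $(x,y,z)$ and
$d(x_i,v)=n$. For each of them, the triangle inequality and the definition of a
move give
\[ (y_i\cdot z_i)_v\ \geq\ (y_i\cdot z_i)_{x_i}-d(x_i,v)\ =\ (y\cdot z)_x-n\ \geq\ R. \]
Summing over $n$ and over the orbits of corners, we get from (\ref{eq;R})
\[ \sum_{i=0}^{k-1}q^{(y_i\cdot z_i)_v}\ \leq\ 6T\cdot2K\cdot\frac{q^R}{1-q}\ \leq\ \frac{q^M}{2}. \]
Each move keeps one end of the edge and changes the other from $y_i$ to $z_i$. So
one end $a'$ of $e_k$ is reached from $a$ by some of these steps, and the other end
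$b'$ is reached from $b$ by the remaining ones. By Lemma \ref{lem;chain}, either
$a'=a$ or $q^{(a\cdot a')_v}\leq q^M$; that is, $a'\approx a$. Likewise
$b'\approx b$. Hence $e_k$ is aligned, a contradiction. $\square$

\subsection{Cylinders and their slices}

Call a corner $(x,y,z)$ \emph{long} if $(y\cdot z)_x\geq R+30\delta$. For each long
corner choose a \emph{seed}: a vertex on a geodesic from $x$ to $y$, at distance
$\lfloor(y\cdot z)_x\rfloor-R-30\delta$ from $x$. As $G$ acts freely on corners, we
can make this choice equivariantly.

\begin{defi}[Cylinders]
For every long corner $(x,y,z)$, with seed $w$, attach $w$ to each edge in the
$w$-track of $\{x,y\}$. The cylinder $\Cyl(a,b)=\Cyl(b,a)$ of an edge $\{a,b\}$ of
$P$ is the (possibly empty) set of vertices of $X$ attached to that edge.
\end{defi}

\begin{lemma}\label{lem;cyl}
Cylinders are equivariant, and have the following properties.
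\begin{itemize}
\item[(i)] If $u,v\in\Cyl(x,y)\cup\{x,y\}$, then
\[ 0\leq d(x,v)+d(y,v)-d(x,y)\leq4\delta
\quad\mbox{and}\quad d(u,v)\leq|d(x,u)-d(x,v)|+6\delta. \]
\item[(ii)] At most $12TK$ points of $\Cyl(x,y)$ lie at any given distance from
$x$. In particular, by (i), cylinders are finite.
\item[(iii)] For every corner $(x,y,z)$, the sets $\Cyl(x,y)$ and $\Cyl(x,z)$
coincide in the closed ball of radius $(y\cdot z)_x-R$ about $x$.
\end{itemize}
\end{lemma}

{\it Proof. } Equivariance and (iii) hold by construction. The first part of (i)
is Theorem \ref{theo;tracks}(i). It gives $(v\cdot y)_x\geq d(x,v)-2\delta$, and
the same for $u$. So $(u\cdot v)_x\geq\min\{d(x,u),d(x,v)\}-3\delta$ by
(\ref{eq;four}), which is the second part.

For (ii), take one long corner in each orbit. A point of $\Cyl(x,y)$ at distance
$n$ from $x$ has the form $g^{-1}w$, where $w$ is the seed of one of these at most
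$6T$ corners, $\{gx,gy\}$ lies in the corresponding track, and $d(gx,w)=n$. Now
apply Theorem \ref{theo;tracks}(ii). $\square$

\medskip

Following Rips and Sela, we order a cylinder by counting the predecessors of each
point. The \emph{rank} of $v\in\Cyl(x,y)$, seen from $x$, is
\[
r_{xy}(v)=\sum_{u\in\Cyl(x,y)}s_x(u,v),\qquad
s_x(u,v)=\begin{cases}
1/2&\text{if } d(u,v)\leq10\delta,\\
1&\text{if } d(u,v)>10\delta \text{ and } d(x,u)<d(x,v),\\
0&\text{otherwise.}
\end{cases}
\]
The \emph{slices} of $\Cyl(x,y)$ are the non-empty level sets of $r_{xy}$, listed
from $x$ by increasing rank.

\begin{lemma}\label{lem;slices}\leavevmode
\begin{itemize}
\item[(i)] Exchanging $x$ and $y$ gives the same slices, in the reverse order.
\item[(ii)] If $r_{xy}(v')\leq r_{xy}(v)$, then $d(x,v')\leq d(x,v)+20\delta$.
\item[(iii)] The seed $w$ of a long corner $(x,y,z)$ lies in both $\Cyl(x,y)$ and
$\Cyl(x,z)$. Their lists of slices from $x$ coincide up to and including the slice
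of $w$.
\end{itemize}
\end{lemma}

{\it Proof. } (i) Let $u,v\in\Cyl(x,y)$ with $d(u,v)>10\delta$. By Lemma
\ref{lem;cyl}(i), $d(x,u)-d(x,v)$ exceeds $4\delta$ in absolute value, and
therefore $d(y,u)-d(y,v)$ has the opposite sign. So $s_x+s_y=1$ on all pairs of
points of the cylinder, and $r_{xy}+r_{yx}$ is constant.

(ii) Suppose that $d(x,v')>d(x,v)+20\delta$. Every $u$ satisfies either
$d(x,u)>d(x,v)+10\delta$, and then $s_x(u,v)=0$, or $d(x,u)<d(x,v')-10\delta$, and
then $s_x(u,v')=1$. Hence $s_x(u,v)\leq s_x(u,v')$, with strict inequality for
$u=v$. So $r_{xy}(v)<r_{xy}(v')$.

(iii) Let $B$ be the closed ball of radius $(y\cdot z)_x-R-10\delta$ about $x$. By
Lemma \ref{lem;cyl}(iii), the two cylinders have the same points in $B$. These
points have the same rank in both, since $s_x(u,v)=0$ when
$d(x,u)>d(x,v)+10\delta$. Finally $B$ contains $w$ and, by (ii), every point of
either cylinder whose rank is at most that of $w$. $\square$

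\medskip

Subdivide each edge of $P$ by inserting one new vertex for each slice of its
cylinder, in order. \emph{Label} each new vertex by its slice, and each old vertex
$x$ by $\{x\}$. By Lemma \ref{lem;slices}(i) this is well defined and equivariant.
Put $\Delta=2R+112\delta$, and write $\bar\alpha$ for the reverse of a path
$\alpha$.

\begin{prop}\label{prop;holes}
The subdivided sides of a triangle $\{x,y,z\}$ of $P$, from $x$ to $y$, from $y$
to $z$ and from $z$ to $x$, decompose as
\[ \alpha_x\,\beta_z\,\bar\alpha'_y,\qquad
   \alpha_y\,\beta_x\,\bar\alpha'_z,\qquad
   \alpha_z\,\beta_y\,\bar\alpha'_x, \]
so that for each $t\in\{x,y,z\}$:
\begin{itemize}
\item[(i)] the (possibly trivial) paths $\alpha_t$ and $\alpha'_t$ start at $t$,
contain no other old vertex, and carry the same sequence of labels;
\item[(ii)] the path $\beta_t$ has at most $12TK\Delta$ edges, and the union of
its labels has diameter at most $\Delta$ in $X$.
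\end{itemize}
\end{prop}

{\it Proof. } If $(x,y,z)$ is long, let $\alpha_x$ and $\alpha'_x$ run from $x$,
along the two sides, to the slice of its seed $w_x$. Otherwise let them be
trivial. Do the same for $(y,z,x)$ and $(z,x,y)$. Then (i) follows from Lemma
\ref{lem;slices}(iii).

Consider the side from $x$ to $y$, and put $m=(y\cdot z)_x=d(x,y)-(x\cdot z)_y$.
If both seeds $w_x$ and $w_y$ exist, then $d(x,w_x)\leq m-30\delta$ and
$d(x,w_y)\geq d(x,y)-d(y,w_y)\geq m$. By Lemma \ref{lem;slices}(ii), the slice of
$w_x$ then strictly precedes that of $w_y$. So in all cases $\alpha_x$ and
$\alpha'_y$ are disjoint, and we let $\beta_z$ be the path between them.

Let $v$ belong to a label of $\beta_z$. Then $d(x,v)\geq m-R-51\delta$: this is
clear if $v=y$ or if $(x,y,z)$ is not long, and otherwise Lemma
\ref{lem;slices}(ii) gives $d(x,v)\geq d(x,w_x)-20\delta$. In the same way
$d(y,v)\geq d(x,y)-m-R-51\delta$, so that $d(x,v)\leq m+R+55\delta$ by Lemma
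\ref{lem;cyl}(i). Thus $d(x,v)$ ranges in an interval of length $\Delta-6\delta$.
Lemma \ref{lem;cyl}(i) now bounds the diameter by $\Delta$, and Lemma
\ref{lem;cyl}(ii) shows that $\beta_z$ has fewer than $12TK\Delta$ new vertices.
The other two sides are treated identically. $\square$

\section{Purely pseudo-Anosov copies of a group}

We keep the setting of Section \ref{sec;tracks}, and fold each triangle onto the
hole bounded by its three paths $\beta_t$.

\begin{lemma}\label{lem;fold}
The group $G$ acts freely, with finitely many orbits of cells, on a simply
connected $2$-complex $Q$ whose vertices are equivariantly labelled by non-empty
finite sets of vertices of $X$. There are at most $T$ orbits of $2$-cells, each
attached along a loop of at most $36TK\Delta$ edges. For every edge of such a
loop, the union of the labels of its two ends has diameter at most $\Delta$.
\end{lemma}

{\it Proof. } Choose the decompositions of Proposition \ref{prop;holes}
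equivariantly. Let $\Gamma$ be the subdivided one-skeleton of $P$. Let $\Gamma'$ be
its quotient obtained by identifying $\alpha_t$ with $\alpha'_t$, edge by edge, at
every vertex $t$ of every triangle. The action and the labels descend to
$\Gamma'$. No edge is identified with its own reverse, because an old vertex is
identified with no other vertex, and adjacent new vertices have different labels.

Two corresponding vertices of $\alpha_t$ and $\alpha'_t$ are joined, through $t$,
by a path whose image in $\Gamma'$ is a null-homotopic loop. By concatenation, any
two vertices of $\Gamma$ with the same image are joined by such a path. We can
therefore lift any loop of $\Gamma'$ up to homotopy, by lifting its edges and
inserting such paths between them. So $\pi_1(\Gamma)\to\pi_1(\Gamma')$ is onto.

Since $P$ is simply connected, the boundaries of the triangles normally generate
$\pi_1(\Gamma)$. Their images, which are freely homotopic to the loops
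$\beta_z\beta_x\beta_y$ of $\Gamma'$, thus normally generate $\pi_1(\Gamma')$.
Attaching a $2$-cell along this loop for each triangle gives a simply connected
complex $Q$. An element of $G$ that preserves a cell preserves the union of its
labels, so it is trivial. The bounds come from Proposition \ref{prop;holes}(ii).
$\square$

\begin{prop}\label{prop;general}
Assume moreover that $G$ is one-ended, and put $\ell=36T^2K\Delta$. Then $G$ has a
presentation with at most $\ell$ generators and at most $T$ relators, of total
length at most $\ell$, such that some vertex of $X$ is moved by at most
$2\ell\Delta$ by every generator.
\end{prop}

{\it Proof. } Let $Y_1,\dots,Y_k$ be the components of the union of the closed
$2$-cells of $Q/G$. The rest of $Q/G$ consists of vertices and edges, so
\[ G=\pi_1(Q/G)\cong\pi_1(Y_1)*\dots*\pi_1(Y_k)*F \]
with $F$ free. A one-ended group is neither free nor a non-trivial free product.
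Hence the inclusion of one component $Y$ induces an isomorphism $\pi_1(Y)\to G$.

The complex $Y$ has at most $T$ two-cells, of total perimeter at most $\ell$, and
so it has at most $\ell$ edges. A base vertex and a maximal tree give a
presentation of the required size, whose generators are loops of at most $2\ell$
edges. Lift the base vertex to a vertex $o$ of $Q$, and choose $v$ in the label of
$o$. A generator $\gamma$ lifts to a path from $o$ to $\gamma o$, all of whose
edges lie on $2$-cells. Since $\gamma v$ belongs to the label of $\gamma o$, Lemma
\ref{lem;fold} gives $d(v,\gamma v)\leq2\ell\Delta$. $\square$

\medskip

It remains to apply this to the curve graph.

\medskip

{\it Proof of Theorem \ref{theo;main}. } Let $\Sigma$ have genus $g$ and $p$
boundary components. If $3g+p\leq4$, then $\MCG(\Sigma)$ is finite or virtually
free. It has no finitely generated one-ended subgroup, and there is nothing to
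prove.

If $3g+p\geq5$, then $X=\CG(\Sigma)$ is connected and Gromov hyperbolic \cite{MM}.
Moreover, the action of $\MCG(\Sigma)$ is acylindrical \cite[Theorem 1.3]{B1}: for
every $r$ there are $L$ and $K$ such that, given two vertices at least $L$ apart,
at most $K$ mapping classes move both by at most $r$. So (H) and (A) hold for every
subgroup of $\MCG(\Sigma)$, with $\delta$, $L$ and $K$ depending only on $\Sigma$.

A pseudo-Anosov class has infinite order and fixes no curve. Hence a purely
pseudo-Anosov subgroup $H\cong G$ is torsion-free and acts freely on the vertices
of $X$, and Proposition \ref{prop;general} applies to it. We may take
\[ N=2\ell\Delta=72\,K\,T^2\,(2R+112\delta)^2 . \]
Here $T$ depends only on a presentation of $G$, fixed once and for all. By
(\ref{eq;R}), $R$ depends only on $T$ and $\Sigma$, and grows logarithmically with
$T$. $\square$

\end{document}
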